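\documentclass[10pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\pp}{\mathbb{P}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\mbar}{\overline{M}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\lla}{\langle\!\langle}
\newcommand{\rra}{\rangle\!\rangle}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\str}{str}
\newcommand{\Cyc}{\mathrm{Cyc}}
\newcommand{\Ver}{\mathrm{Vert}}
\newcommand{\Diag}{\mathrm{Diag}}

\begin{document}
\title[Genus One Mirror Theorem]{Genus One Mirror Theorem for Weighted Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

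\begin{abstract}
The genus one Gromov--Witten potential of a smooth complete intersection in a weighted projective space, with any number of ambient insertions, is expressed by explicit iterated residues. This proves the conjectures of Jinzenji and Kuwata, which extend the BCOV formula from Calabi--Yau to Fano complete intersections.
\end{abstract}

\maketitle

\emph{Notation.}
\begin{itemize}
\item $Y\subset\pp(a_1,\dots,a_N)$ is a complex complete intersection of degrees $k_1,\dots,k_m$ and dimension $n=N-m-1\ge1$. Away from the origin, its affine cone is assumed smooth and the $\cc^*$-action on it free.
\item $H=c_1(\mathcal O_Y(1))$. Polynomials in $H$ are called \emph{ambient} classes. The Euler characteristic of $Y$ is $\chi$.
\item $\delta:=\prod k_l/\prod a_j$ and $\sigma:=\sum 1/a_j-\sum 1/k_l$.
\item $x(u):=x_0+x_1u+\dots+x_nu^n$ and $D:=q\,\partial/\partial q$. All series are formal in $q,x_0,\dots,x_n$. Words such as polynomial, holomorphic and residue apply to each coefficient.
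\item $F_1(\tau):=\sum_{d,s}\frac{q^d}{s!}\langle\tau,\dots,\tau\rangle^Y_{1,s,d}$ is the genus one potential. The same symbol is used for descendant arguments.
\item $\ell_j:=2z_j-z_{j-1}-z_{j+1}$ and $\Li_b(y):=\sum_{d\ge1}y^d/d^b$.
\end{itemize}

\section{Introduction}
\subsection{The main results}\label{ss:main}
Put
\[
E(u,v):=\frac{\prod_l\prod_{b=1}^{k_l-1}(bu+(k_l-b)v)}{\prod_j\prod_{b=1}^{a_j-1}(bu+(a_j-b)v)} .
\]
Since $Y$ misses all points with nontrivial stabilizer, every integer $c>1$ divides at least as many $k_l$ as $a_j$. Hence $E$ is a symmetric polynomial. Let $e$ be its degree, and define
\[
K(u,v):=qE(u,v)\exp\frac{x(u)-x(v)}{u-v},\qquad \nu(u):=\frac{\delta}{u^{n+1}},\qquad y(u):=\nu(u)K(u,u),
\]
\[
C_d(z_0,\dots,z_d):=\frac{\prod_{j=1}^dK(z_{j-1},z_j)\,\nu(z_j)}{\ell_1\cdots\ell_{d-1}} .
\]

The \emph{iterated residue} $\Res_z$ is the following operation. Take the residues in $z_1$ at $z_1=0$ and at $\ell_1=0$. In each of the two resulting terms take the residues in $z_2$ at $z_2=0$ and at $\ell_2=0$, where $z_1$ has the value chosen for that term. Continue up to $z_{d-1}$, add all terms, and take the residue at $z_d=0$. Set
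\begin{gather*}
\tau:=x(H)+\sum_{d\ge1}\Res_zC_d\Big|_{z_0=H},\qquad
T(z_0):=\sum_{d\ge1}\Res_z\frac{C_d}{z_1-z_0},\\
\Lambda:=\sum_{d\ge2}\frac1{2d}\Res_z\frac{C_d}{\ell_d}.
\end{gather*}
In $\tau$ and $T$ the integrand is first expanded in powers of $z_0$. In the \emph{loop term} $\Lambda$ the indices are cyclic: $z_0=z_d$ and $z_{d+1}=z_1$.

\begin{theorem}\label{t:1}
For every $Y$ as above,
\begin{equation}\label{e:main}
\begin{split}
F_1(\tau)={}&-\frac{x_1}{24}\int_YHc_{n-1}(Y)-\frac{\chi}{24}\log(1-T(0))+\Lambda\\
&+\frac1{24}\Res_{u=0}\frac{y'\log(1-T)}{1-y}
+\frac1{24}\Res_{u=0}\frac1u\Bigl(\frac{n+1}2\Li_1(y)-\sigma\Li_2(y)\Bigr).
\end{split}
\end{equation}
\end{theorem}

The mirror transformation $x\mapsto\tau$ is the identity modulo $q$, so it is invertible. Thus \eqref{e:main} gives every primary genus one invariant of $Y$ with ambient insertions.

\begin{corollary}\label{c:1}
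The conjectures of Jinzenji and Kuwata for hypersurfaces \cite[Conjecture~2]{JK1} and for smooth weighted complete intersections \cite[Conjecture~3.2]{JK2} hold.\footnote{The two papers correct each other's misprints. We use the type (iii) integrand of \cite{JK2}; the one in the arXiv version of \cite{JK1} lacks a factor $1/(kz_0)$ required by homogeneity. We use the monomial $c_T$ and the midpoint rule of \cite{JK1}.}
\end{corollary}

\begin{proof}
The conjectures express $F_1(\tau)$ as the first term of \eqref{e:main} plus residues attached to four types of graphs. Summing over all insertions produces the exponential in $K$, and their mirror map becomes $\tau$. The loops (type (ii)) give $\Lambda$, and the single vertices (type (iv)) give the last term. The legs of all stars with $l$ legs, with their symmetry factors, give $T^l/l$. Summing over $l$ gives $-\log(1-T)$.

An elliptic center (type (i)) carries the factor $\chi/(24u)$, which yields the second term. A cluster center of degree $f\ge1$ (type (iii)) carries the factor
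\[
-\frac{y^{f-1}}{24}\Res_{w=u}\frac{\nu(u)K(w,u)}{(w-u)^2}\Bigl(\frac{N-m}N\,\frac{u^N}{w^N}+\frac{N+m}N\Bigr)=-\frac{y'y^{f-1}}{24}.
\]
Summing over $f$ yields the fourth term.
\end{proof}

In the Calabi--Yau case the residues can be evaluated. Following \cite{ZZ}, set
\begin{gather*}
\cH_0(w):=\sum_{d\ge0}q^d\frac{\prod_l\prod_{b=1}^{k_ld}(k_lw+b)}{\prod_j\prod_{b=1}^{a_jd}(a_jw+b)},\\
I_b:=\cH_b(0),\qquad \cH_{b+1}:=\Bigl(1+\frac Dw\Bigr)\frac{\cH_b}{I_b}.
\end{gather*}

\begin{theorem}\label{t:2}
Suppose $\sum a_j=\sum k_l$. Let $\kappa:=\prod k_l^{k_l}/\prod a_j^{a_j}$ and $\tau_1:=\cH_0'(0)/I_0$. Then
\[
F_1(\tau_1H)=\frac{\chi}{24}\log I_0-\frac{n+1}{48}\log(1-\kappa q)-\frac14\sum_{b=0}^{n+1}\Bigl(b-\frac{n+1}2\Bigr)^2\log I_b .
\]
\end{theorem}

\begin{remark}
For the quartic surface in $\pp(1,1,1,2)$, the coefficient of $qx_2$ on the right of \eqref{e:main} is $(120-224)/24=-13/3$, as in \cite{JK2}. For the quintic threefold and for the sextic in $\pp(1,1,1,1,2)$, Theorem~\ref{t:2} gives the degree one invariants $2875/12$ and $7884/12$. In both cases this is one twelfth of the number of lines.
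\end{remark}

\subsection{Relation to the BCOV formula}
Bershadsky, Cecotti, Ooguri and Vafa \cite{BCOV} predicted the genus one potentials of the quintic and of some weighted Calabi--Yau threefolds. Zinger \cite{Zi} proved the formula for projective Calabi--Yau hypersurfaces, and Popa \cite{Po} for complete intersections. Kim and Lho \cite{KL} gave a second proof using quasimaps. So Theorem~\ref{t:2} is known when all $a_j=1$. For the three weighted hypersurface threefolds see \cite{Le}.

For a Fano manifold the potential depends on the variables $x_2,\dots,x_n$ as well. Givental's formula \cite{Gi1} applies to semisimple theories, and most Fano complete intersections are not semisimple. In ordinary projective space there are recursive algorithms, by degeneration \cite{ABPZ} and by reconstruction from one-point invariants \cite{Hu}. Guo, Zhang and Zhou \cite{GZZ} reduced the ambient genus one theory to an equivariant twisted theory and deduced its Virasoro constraints, without computing the potential. The formula of Jinzenji and Kuwata was found heuristically and tested in low degrees. Its genus zero counterpart for hypersurfaces is proved in \cite{Ji}.

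\subsection{Relation to the linear sigma model}
A genus one quasimap whose markings are all light has no rational tails. Its virtual class is therefore an Euler class, as in the genus zero Lefschetz principle. This observation is from \cite{KL,GZZ}. The division of the fixed loci into cycles and elliptic vertices is from \cite{Gi1,KL}. We also use the known wall-crossing theorem, recalled in \S\ref{ss:mirror}.

The new step is a direct comparison of the localization formula with the loop term. After a deformation, the isolated poles of $C_d/\ell_d$ reproduce the cycles. The remaining poles lie on the diagonal $z_1=\dots=z_d$. They do not reproduce the elliptic vertices, and the difference turns out to be the last term of \eqref{e:main}. Fixed loci involving the coordinates of weight $>1$ are removed by a dimension count. The two terms containing $T$ come from the mirror transformation.

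\section{Residues and hypergeometric series}
\subsection{A difference equation}\label{ss:diff}
Let $U$ be a disc or $\cc$. In this subsection $\nu$ may be any function such that $\Pi\nu$ is holomorphic on $U$, where $\Pi$ is a nonconstant monic polynomial with all roots in $U$. Put $f_j:=\Pi(z_j)\ell_j$.

Fix $z_0,z_d\in U$. A solution of $f_1=\dots=f_{d-1}=0$ is a piecewise linear sequence which bends only at roots of $\Pi$. There are finitely many solutions, and their entries lie in the convex hull of $z_0$, $z_d$ and the roots. The situation is similar if $z_d$ is an unknown subject to $\Pi(z_d)=0$, or if $f_1$ is multiplied by $z_1-z$ with $z\in U$. We use two standard properties of Grothendieck residues \cite{Ts}.
\begin{enumerate}
\item[(R1)] The sum of the local residues over a group of solutions which stays away from the other solutions is holomorphic in the parameters.
\item[(R2)] A local residue can be computed in stages. One omits one equation and one variable, sums the residues over the branches through the point, and takes the ordinary residue in the omitted variable.
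\end{enumerate}
By (R2) and induction, the iterated residues in $\tau$ and $T$ are sums of local residues with $\Pi=u^{n+1}$. For $T$, the factor $z_1-z_0$ is counted as part of $f_1$.

Let $Z_0:=1$. For $d\ge1$ and generic $\hbar$, let $Z_d(u,\hbar)$ be the sum of the local residues of $C_d/(\hbar+u-z_1)$ for the equations $f_1,\dots,f_{d-1},\Pi(z_d)$, with $z_0=u$. Put $Z:=\sum Z_d$ and
\[
\Phi_d(u,\hbar):=\prod_{j=1}^dK(u+(j-1)\hbar,u+j\hbar)\,\nu(u+j\hbar),\qquad\Phi:=\sum_{d\ge0}\Phi_d .
\]

\begin{lemma}\label{l:1}
There is a series $p(u,\hbar)$, holomorphic for $u,u+\hbar\in U$, such that
\[
Z(u,\hbar)=\sum_{d\ge0}p(u+d\hbar,\hbar)\,\Phi_d(u,\hbar).
\]
For $U=\cc$ and $\nu=\delta u^{-n-1}$, it is polynomial and $p(u,0)=1-T(u)$.
\end{lemma}

\begin{proof}
Define $p$ like $Z$, but count $\hbar+u-z_1$ as part of the first equation. It is holomorphic by (R1). The additional solutions have $z_1=u+\hbar$, and there $\ell_1=\hbar+z_1-z_2$. Hence
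\[
p(u,\hbar)=Z(u,\hbar)-\Phi_1(u,\hbar)Z(u+\hbar,\hbar).
\]
Iteration gives the formula. In the special case the coefficients of $p$ are entire and homogeneous, hence polynomial. At $\hbar=0$ we get $1-T$ by the definition of $T$.
\end{proof}

\subsection{The equivariant deformation}\label{ss:def}
Choose $r>n+1$ and small numbers $\lambda_1,\dots,\lambda_r$, linearly independent over $\qq$. \emph{From now on, except in \S\ref{ss:mirror}, we replace $\nu$ by}
\[
\nu(u)=\delta u^{r-n-1}/\Pi(u),\qquad \Pi(u)=\prod_{i=1}^r(u-\lambda_i),
\]
\emph{and change $y$, $C_d$ and $\Phi$ accordingly.} Let $\nu_i:=\Res_{\lambda_i}\nu$.

Fix $i$ and write $u=\lambda_i+t$. The objects below depend on $i$, and we add a subscript when necessary. Let $\cW$ be the following list of triples $(c,w,\epsilon)$:
\begin{gather*}
(k_l,k_l\lambda_i,1)\ \text{for all }l,\qquad (1,\lambda_i,1)\ \text{taken }r\text{ times},\\
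(a_j,a_j\lambda_i,-1)\ \text{for all }j,\qquad (1,\lambda_i-\lambda_j,-1)\ \text{for }j\ne i .
\end{gather*}
Then
\begin{equation}\label{e:Phi}
\Phi_d(\lambda_i,\hbar)=\frac{q^d}{d!\,\hbar^d}\,e^{(x(\lambda_i+d\hbar)-x(\lambda_i))/\hbar}\prod_{\cW}\prod_{b=1}^{cd}(w+b\hbar)^\epsilon .
\end{equation}
Moreover $y=qg(t)/t$ and $\nu=\nu_ih(t)/t$, where
\[
g:=e^{x'(u)}\prod_{\cW}(w+ct)^{\epsilon c},\qquad h:=\prod_{\cW}(1+ct/w)^\epsilon .
\]
Put $\gamma(t):=\sum_{\cW}\epsilon/(w+ct)$. Directly from the definitions,
\begin{equation}\label{e:logder}
\Bigl(\log\frac gh\Bigr)'=\frac eu+x''(u),\qquad (\log g)'-\gamma=\frac{e-n-1+\sigma}u+x''(u).
\end{equation}
Let $L$ and $\mu$ be the series vanishing at $q=0$ with $L=qg(L)$ and $D\mu=L$. Put $\Theta:=1-Lg'(L)/g(L)$, so that $DL=L/\Theta$.

\begin{lemma}\label{l:2}
The Laurent expansion at $\hbar=0$ has the form
\[
\Phi(\lambda_i,\hbar)=e^{\mu/\hbar}(R_0+R_1\hbar+\cdots),\qquad R_0=(h(L)/\Theta)^{1/2}.
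\]
\end{lemma}

\begin{proof}
Let $G(t,\hbar):=q/(K(u-\hbar,u)\nu(u))$. This is a power series divisible by $t$ and independent of $q$. The series $\Phi(\lambda_i,\hbar)$ is the unique solution of $G(\hbar D,\hbar)\Phi=q\Phi$ with $\Phi\equiv1$ modulo $q$.

Put $G_0:=G(t,0)=t/g$. As $K$ is symmetric, $\partial_\hbar G(t,0)=\frac12G_0(\log(g/h))'$. We have $G_0(L)=q=G_0'(L)DL$ and $G_0'(L)g(L)=\Theta$. So conjugation by $e^{\mu/\hbar}$ turns the operator into
\[
G(L+\hbar D,\hbar)-q=\hbar\,G_0'(L)\Bigl(D+\frac12D\log\frac{\Theta}{h(L)}\Bigr)+O(\hbar^2).
\]
Modulo $q$ it annihilates constants. Hence it has a power series solution in $\hbar$ which is $1$ modulo $q$, obtained order by order, and $R_0$ is as stated.
\end{proof}

We next sum the residues on a constant stretch of a sequence. Put $V^{(0)}:=\nu_i/(\omega+\omega')$. For $c\ge1$ set $z_0=z_c=\lambda_i$, and let $V^{(c)}$ be the local residue at $z_1=\dots=z_{c-1}=\lambda_i$ of
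\[
\frac{\nu_i^2\prod_{j=1}^cK(z_{j-1},z_j)}{(\omega+\lambda_i-z_1)(\omega'+\lambda_i-z_{c-1})}\prod_{j=1}^{c-1}\frac{\nu(z_j)}{\ell_j}.
\]

\begin{lemma}\label{l:3}
$\displaystyle V_i(\omega,\omega'):=\sum_{c\ge0}V^{(c)}=\frac{\nu_i\,e^{\mu/\omega+\mu/\omega'}}{\omega+\omega'}$.
\end{lemma}

\begin{proof}
Take for $U$ a small disc around $\lambda_i$, and write $Z(\hbar)=Z(\lambda_i,\hbar)$. The only solution in $U$ is the constant one. So $Z(\hbar)$ is polynomial in $1/\hbar$, with constant term $1$. By Lemma~\ref{l:1}, $Z(\hbar)=p(\lambda_i+\hbar D,\hbar)\Phi(\lambda_i,\hbar)$, where the coefficients of $p$ stand to the left of $D$. By Lemma~\ref{l:2}, $e^{-\mu/\hbar}Z(\hbar)$ has no pole at $\hbar=0$. Therefore $Z(\hbar)=e^{\mu/\hbar}$.

Now multiply the integrand of $V^{(c)}$ by
\[
\omega+\omega'=(\omega+\lambda_i-z_1)+\ell_1+\dots+\ell_{c-1}+(\omega'+\lambda_i-z_{c-1}).
\]
The summand $\ell_j$ leaves a simple pole at $z_j=\lambda_i$, which cuts the sequence in two. Including the two end terms, we get $(\omega+\omega')V^{(c)}=\nu_i\sum_{j=0}^cZ_j(\omega)Z_{c-j}(\omega')$.
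\end{proof}

A \emph{step} from $i$ to $j\ne i$ has a length $d\ge1$ and a slope $\omega=(\lambda_i-\lambda_j)/d$. Put
\[
\cE_d(u,v):=\frac1d\prod_{b=1}^dK(z_{b-1},z_b)\prod_{b=1}^{d-1}\nu(z_b),\qquad z_b=u+\frac bd(v-u).
\]
Define
\begin{gather*}
\Cyc:=\sum_{s\ge2}\frac1{2s}\sum\prod_{b=1}^s\cE_{d_b}(\lambda_{i_{b-1}},\lambda_{i_b})\,V_{i_b}(-\omega_b,\omega_{b+1}),\\
\Ver_i:=\frac{\gamma(0)\mu}{24}+\frac1{48}\log\frac{\Theta}{h(L)} .
\end{gather*}
The inner sum is over closed paths $i_0,i_1,\dots,i_s=i_0$ of $s$ steps, with lengths $d_b$ and slopes $\omega_b$, and $\omega_{s+1}=\omega_1$.

\section{Decomposition of the quasimap potential and of the loop term}
Let $Q_{g,b|s}(Y,d)$ be the moduli stack of $0^+$-stable quasimaps with $b$ ordinary markings and $s$ light markings $p_1,\dots,p_s$ \cite{CK}. Light markings may meet each other and the base points. Let $\cL$ be the universal line bundle. Define
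\[
F^Q:=\sum_{d,s}\frac{q^d}{s!}\int_{[Q_{1,0|s}(Y,d)]^{\mathrm{vir}}}\prod_{j=1}^sx\bigl(c_1(\cL|_{p_j})\bigr).
\]

We need only $(g,b)=(1,0)$ and $(0,2)$. The curves are then elliptic curves, cycles of rational curves, or chains of rational curves marked at both ends. In each case $\omega_C^{\log}$ is trivial. This has two consequences.

First, consider the moduli spaces of such curves. The cotangent class at a light point vanishes on $\mbar_{0,2|s}$. On $\mbar_{1,0|s}$ it equals the Hodge class $\psi$, and $\psi^2=0$. In particular the degree zero part of $F^Q$ comes from $s=1$ and equals $-\frac{x_1}{24}\int_YHc_{n-1}(Y)$.

Second, for $d>0$ and $c\ge1$ one has $H^0(C,\cL^{-c})=0$, because $\cL$ is nef of positive degree. By duality $H^1(C,\cL^c(-\Sigma))=0$, where $\Sigma$ is the divisor of ordinary markings. This also holds for the twisted curves of orbifold quasimap theory \cite{CCK}. So for a weighted projective stack $P$, the proper stack $Q_{g,b|s}(P,d)$ with untwisted markings is smooth. The virtual class of a complete intersection in $P$ is the localized Euler class of $\bigoplus\pi_*\cL^{k_l}$, where $\pi$ is the universal curve.

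\begin{proposition}\label{p:1}
Fix an order in $q$ and $x$, and let $r$ be large. Up to that order, $\Cyc+\sum_i\Ver_i$ is polynomial in $\lambda$, and its value at $\lambda=0$ is the positive degree part of $F^Q$.
\end{proposition}

\begin{proposition}\label{p:2}
For every $r>n+1$, the series $\Lambda(\lambda):=\Cyc+\sum_i\Diag_i$ is holomorphic near $\lambda=0$, and $\Lambda(0)=\Lambda$. Here $\Diag_i$ vanishes at $q=0$ and is determined by
\begin{equation}\label{e:diag}
\begin{gathered}
D\,\Diag_i=-\frac12\Res_{t=0}\frac1t\sum_{a,b\ge1}\frac{ab}{(a+b)^2}A_aA_b,\\
A_a:=h(t)^{-1/2}e^{-a\mu/t}\,\Phi_a(\lambda_i,t/a).
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{p:1}]
\textbf{I.} (\emph{Dimension count.}) Add $M$ coordinates of weight one, so that there are $r$ of them in total. Call the resulting weighted projective stack $P$. Then $Y$ is cut out of $P$ by its own equations and $M$ linear ones. So we must integrate the insertions against
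\[
c_{\mathrm{top}}(\pi_*\cL)^M\prod_lc_{\mathrm{top}}(\pi_*\cL^{k_l})
\]
on $Q_{1,0|s}(P,d)$. Let $(\cc^*)^r$ act on the coordinates of weight one. Linearize $\mathcal O(1)$ so that it has weight $\lambda_i$ at the $i$-th coordinate point, and weight $0$ on the locus $P'$ where these $r$ coordinates vanish. We apply the Atiyah--Bott formula. Let $\mathcal F$ be a fixed component.

Set the coordinates of weight one equal to zero in the equations of $Y$. This gives an invariant section of $\bigoplus\pi_*\cL^{k_l}$. If it has no zero on $\mathcal F$, then $\mathcal F$ contributes nothing. So consider a zero. The modified equations have no solution with nontrivial stabilizer, since such a solution would lie on $P'\cap Y$. Hence the curve $C$ is untwisted.

Suppose that a node or a component of $C$ maps to $P'$. By the normalization sequence and the vanishing of $H^1$, the weight $0$ occurs in $H^0(C,\cL)$. Thus $c_{\mathrm{top}}(\pi_*\cL)^M$ vanishes on $\mathcal F$ once $M>\dim\mathcal F$.

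Now $\dim\mathcal F$ is bounded in terms of $d$, $s$ and the $a_j$ alone. Indeed, the deformations of the marked curve, of $\cL$ and of the coordinates of weight $>1$ do not involve $M$. The coordinates of weight one have at most $h^0(\cL)=d$ invariant deformations altogether, because the $\lambda_i$ are distinct. So for large $M$ these components do not contribute either.

The remaining fixed loci are the usual ones. Either $C$ is contracted to a coordinate point, with base points, or $C$ is a cycle of covers of coordinate lines, joined by nodes or by contracted chains.

\textbf{II.} (\emph{Contracted curves.}) Consider a curve contracted to the $i$-th point, with $d$ base points and $s$ light markings. Its moduli space is $\mbar_{g,b|d+s}/S_d$, and $\cL$ is the line bundle of the base divisor. Let $\Delta_{jj'}$ be the divisor where two light points meet. Filtering $\cL^c/\mathcal O$ by the order of poles gives the factor
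\[
\Psi_{d,s}:=\prod_{\cW}\prod_{j\le d}\prod_{b=1}^c\Bigl(w+c\sum_{j'<j}\Delta_{jj'}-b\psi_j\Bigr)^{\epsilon}\ \prod_{j>d}x\Bigl(\lambda_i+\sum_{j'\le d}\Delta_{jj'}\Bigr).
\]
The cohomology of $\mathcal O$ gives a further factor $\nu_i$ in genus zero, and $1+\gamma(0)\psi$ in genus one.

We expand $\Psi_{d,s}$ along diagonals, as is customary for stable quotients \cite{MOP}. Treat $\psi_j$ and $\Delta_{jj'}$ as independent variables. A monomial defines a graph on the $d+s$ points, whose edges are the $\Delta_{jj'}$ occurring in it. If the points are divided into two sets and all $\Delta_{jj'}$ between the sets are put equal to zero, then $\Psi$ factors. Hence $\Psi_{d,s}$ is a sum, over set partitions, of products of connected parts.

In cohomology, the connected part of a block with $d$ base points and $s$ markings equals its small diagonal times a series $f_{d,s}(\psi)$. All $\Delta_{jj'}$ restrict to $-\psi$ on that diagonal. So $\hbar^{d+s-1}f_{d,s}(-\hbar)$ is the value of the connected part at $\Delta_{jj'}=\hbar$, $\psi_j=-\hbar$. Put $f:=\sum q^df_{d,s}/(d!\,s!)$. The exponential formula and \eqref{e:Phi} give
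\[
e^{f(-\hbar)/\hbar}=e^{x(\lambda_i)/\hbar}\Phi(\lambda_i,\hbar).
\]
By Lemma~\ref{l:2}, $f(\psi)=x(\lambda_i)+\mu-\psi\log R_0+\cdots$.

Thus the sum over $d$ and $s$ of the integrals of $\Psi_{d,s}$ becomes a sum over $s$ of integrals of $\frac1{s!}\prod_{j=1}^sf(\psi_j)$ on $\mbar_{g,b|s}$. In genus one only $s=1$ survives. The result is
\[
\tfrac1{24}\bigl(\gamma(0)(x(\lambda_i)+\mu)-\log R_0\bigr),
\]
whose positive degree part is $\Ver_i$.

In genus zero, let $\psi',\psi''$ be the cotangent classes at the two ends. Then
\[
\int_{\mbar_{0,2|s}}\frac1{(\omega-\psi')(\omega'-\psi'')}=\frac{(1/\omega+1/\omega')^s}{\omega+\omega'} .
\]
The value $s=0$ accounts for a bare node. The sum is $e^{x(\lambda_i)(1/\omega+1/\omega')}V_i(\omega,\omega')$.

\textbf{III.} (\emph{Cycles.}) On a degree $d$ cover of the line from $i$ to $j$, the weights of $H^0(\cL^c)$ divide the segment from $c\lambda_i$ to $c\lambda_j$ into $cd$ equal parts. The weights at the two ends cancel against the nodes. The others, with $q^d$ and the automorphism factor $1/d$, give $\cE_d(\lambda_i,\lambda_j)|_{x=0}$. The factors $e^{x(\lambda_i)/\omega}$ and $e^{-x(\lambda_j)/\omega}$ from the adjacent vertices restore the dependence on $x$. The dihedral symmetry of a cycle of $s$ covers gives the weight $1/(2s)$. So the cycles contribute $\Cyc$.
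\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:2}]
Fix $d\ge2$ and put $z_0=z_d=u$. For generic $u$, the constant sequence is a simple solution of $f_1=\dots=f_{d-1}=0$, and $\ell_d\ne0$ at every other solution. Let $\Lambda_d(u)$ be the sum of the local residues of $C_d/\ell_d$ at these other solutions. By (R1) it is holomorphic for $u$ near the unit circle and $\lambda$ near $0$. We shall compute
\begin{equation}\label{e:circle}
\sum_{d\ge2}\frac1{2d}\cdot\frac1{2\pi\sqrt{-1}}\oint_{|u|=1}\Lambda_d(u)\,du
\end{equation}
at $\lambda=0$ and at generic $\lambda$.

\textbf{I.} (\emph{The value at $\lambda=0$.}) By (R2), the first $d-1$ stages of $\Res_z$ give $\Lambda_d(u)$ plus one more term. That term comes from the line $\ell_1=\dots=\ell_{d-2}=0$, on which $1/(\ell_{d-1}\ell_d)$ has a double pole at the constant sequence. It is a constant times a first derivative of $\prod K(z_{j-1},z_j)\nu(z_j)$ at $(u,\dots,u)$. By cyclic symmetry it is a constant times $(y^d)'$, which has no residue at $u=0$. Hence \eqref{e:circle} equals $\Lambda$.

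\textbf{II.} (\emph{Isolated poles.}) Let $\lambda$ be generic. By (R1), the poles of $\Lambda_d(u)$ come from periodic solutions of all $d$ equations $\Pi(z_j)\ell_j=0$. They lie inside the circle. A nonconstant periodic solution is isolated, and by (R2) it contributes its local residue.

Such a solution consists of $s\ge2$ steps, separated by constant stretches of lengths $c\ge0$. Take first the residues in the interior of a step of length $d'$. The forms $\ell_j$ there have determinant $d'$, so we obtain $\cE_{d'}$. At the ends of a constant stretch $\ell_j\ne0$, and the pole is simple. What remains for the stretch is $V^{(c)}$. Marking an index rather than a step changes the weight $1/(2d)$ into $1/(2s)$. By Lemma~\ref{l:3} the total is $\Cyc$.

\textbf{III.} (\emph{Diagonal poles.}) Every branch occurring in $\Lambda_d(u)$ has an entry equal to some $\lambda_i$. So it meets the diagonal at most in $(\lambda_i,\dots,\lambda_i)$. The branches through that point run linearly from $u=\lambda_i+t$ to $\lambda_i$ over $a\ge1$ indices, stay constant, and return over $b\ge1$ indices. On them $\ell_d=t/a+t/b$. Summed over all $d$, they give
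\[
\nu(u)\sum_{a,b\ge1}\frac{\cE_a(\lambda_i,u)\,\cE_b(\lambda_i,u)\,V_i(-t/a,-t/b)}{t/a+t/b}.
\]
Substitute $\cE_a(\lambda_i,u)=\Phi_a(\lambda_i,t/a)/(a\nu(u))$, $\nu(u)=\nu_ih/t$ and Lemma~\ref{l:3}. The expression becomes $-\frac1t\sum\frac{ab}{(a+b)^2}A_aA_b$. Since $D$ turns $1/(2d)$ into $1/2$, these poles contribute $\sum_i\Diag_i$.
\end{proof}

\section{Completion of the proofs}
\subsection{Diagonal terms}
The term $\Cyc$ is common to Propositions~\ref{p:1} and~\ref{p:2}. It remains to compare the local terms.

\begin{proposition}\label{p:3}
The difference $\Ver_i-\Diag_i$ is the residue at $u=\lambda_i$ of
\begin{equation}\label{e:anom}
\frac1{48}\Bigl(\frac eu+x''\Bigr)\Li_1(y)-\frac1{24}\Bigl(\frac{e-n-1+\sigma}u+x''\Bigr)\Li_2(y).
\end{equation}
\end{proposition}

\begin{proof}
We work in $\cc((t))[[q,x]]$. Call an element \emph{regular} if it has no negative powers of $t$. For regular $\phi$,
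\begin{equation}\label{e:rules}
\Res_{t=0}\frac{\phi}{(t-L)^{j+1}}=\frac{\phi^{(j)}(L)}{j!},\qquad
-\Res_{t=0}\phi\log\Bigl(1-\frac Lt\Bigr)=\int_0^L\phi\,dt .
\end{equation}
Let $\Xi$ be the double sum in \eqref{e:diag}. We need its constant term in $t$.

\textbf{I.} (\emph{The tree function.}) Put $S(t):=\int_0^t\log g$ and $W:=\frac qt\,e^{(S(t)-\mu)/t}$. Apply the Euler--Maclaurin formula to the logarithm of each product $\prod_{b=1}^{ca}(w+bt/a)$ in \eqref{e:Phi}. The integrals, together with the exponential factor, give $e^{aS/t}$. The endpoint terms give $h^{1/2}$. The Bernoulli terms have the form $a^{-j}O(t^{j+1})$ with $j$ odd. Therefore
\[
A_a=\frac{a^a}{a!}W^a\sum_{j\ge0}\eta_j(t)a^{-j},
\]
where
\[
\eta_0=1,\qquad \eta_1=\frac t{12}(\gamma(t)-\gamma(0)),\qquad\eta_2=\frac{\eta_1^2}2,\qquad \eta_j=O(t^{j+1})\quad(j\ge1).
\]

Let $\theta:=\sum_{a\ge1}a^{a-1}W^a/a!$ be the solution of $\theta e^{-\theta}=W$, and put $v:=1-\theta$. The series $B_j:=\sum_{a\ge1}a^{a+1-j}W^a/a!$ are
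\[
B_0=\theta/v^3,\qquad B_1=\theta/v,\qquad B_2=\theta,\qquad B_{j+1}=JB_j .
\]
Here $J$ is the operator $W^a\mapsto W^a/a$, that is, $J\phi=\int_0^\theta\phi\,v\,d\theta/\theta$. We obtain
\begin{equation}\label{e:Xi}
\Xi=\sum_{j,j'\ge0}\eta_j\eta_{j'}\,J^2(B_jB_{j'}).
\end{equation}

\textbf{II.} (\emph{Regularity of $t\theta$.}) One has $\mu=L+S(L)-LS'(L)$, as is seen by applying $D$. By Taylor's formula,
\[
S(t)-\mu=tS'(L)-L+(t-L)^2\rho(t)
\]
with $\rho$ regular. Write $t\theta=Le^{\varphi}$. Since $L=qe^{S'(L)}$, the equation $\theta e^{-\theta}=W$ holds if
\begin{equation}\label{e:theta}
t\varphi+tS'(L)-Le^{\varphi}=S(t)-\mu .
\end{equation}
With $\varphi=(t-L)\xi$ this becomes
\begin{equation}\label{e:xi}
\xi=\rho+L\Bigl(\frac{\xi^2}{2!}+\frac{(t-L)\xi^3}{3!}+\cdots\Bigr).
\end{equation}
As $L\equiv0$ modulo $q$, there is a regular solution $\xi$. So $t\theta$ is regular, and
\[
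v=\Bigl(1-\frac Lt\Bigr)\Upsilon,\qquad \Upsilon=1-L\xi-\frac{L(t-L)\xi^2}{2}-\cdots,
\]
where $\Upsilon$ is a regular unit.

\textbf{III.} (\emph{The terms with $j+j'\ge2$.}) These do not contribute. For $j+j'=2$ their sum is $\eta_1^2J^2(B_1^2+B_0B_2)=\eta_1^2\theta^2/2=O(t^2)$.

For $j\ge2$, $B_j$ is a polynomial in $\theta$ of degree $j-1$ without constant term. For $j\ge3$ its derivative $vB_{j-1}/\theta$ vanishes at $\theta=1$. So $J(B_0B_j)$ is a multiple of $\theta/v$ plus a polynomial, with no logarithm. It follows that for $j+j'\ge3$ the series $J^2(B_jB_{j'})$ is a polynomial in $\theta$ of degree at most $j+j'$. Since $t\theta$ is regular and $\eta_j\eta_{j'}=O(t^{j+j'+1})$, the corresponding term of \eqref{e:Xi} is $O(t)$.

\textbf{IV.} (\emph{The remaining terms.}) Direct integration gives
\[
12J^2(B_0^2)=\Bigl(\frac3{2v^2}-\frac1v\Bigr)+(\log v+v)-\frac32,\qquad 2J^2(B_0B_1)=-\log v-\theta .
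\]
By \eqref{e:rules}, the constant term of $\eta_1(-\log v-\theta)$ is $\frac1{12}\int_0^L(\gamma-\gamma(0))\,dt$.

The constant term of $\log v+v$ is $\log\Upsilon(0)+1-(t\theta)'(0)$. We have $\Upsilon(0)=e^{\varphi(0)}$. Differentiating \eqref{e:theta} at $t=0$ shows that this constant term equals $1+S'(0)-S'(L)$.

Put $\upsilon:=\Upsilon(L)=1-L\xi(L)$. Equation \eqref{e:xi} and its derivative at $t=L$ give
\[
\upsilon^2=1-LS''(L)=\Theta,\qquad -L\Upsilon'(L)=\frac{L^2S'''(L)+(1-\upsilon)^3}{6\upsilon}+\frac{(1-\upsilon)^2}2 .
\]
By \eqref{e:rules}, the constant term of $3/(2v^2)-1/v$ is therefore
\[
\frac3{2\upsilon^2}-\frac{3L\Upsilon'(L)}{\upsilon^3}-\frac1\upsilon=\frac{1+L^2S'''(L)}{2\Theta^2}=\frac12-\frac12D\log\frac{\Theta}{g(L)} .
\]
Adding these contributions, we find
\[
D\,\Diag_i=\frac1{48}D\log\frac{\Theta}{g(L)}+\frac{\gamma(0)L}{24}+\frac1{24}\int_0^L\bigl((\log g)'-\gamma\bigr)dt .
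\]
Hence
\[
D(\Ver_i-\Diag_i)=\frac1{48}D\int_0^L\Bigl(\log\frac gh\Bigr)'dt-\frac1{24}\int_0^L\bigl((\log g)'-\gamma\bigr)dt .
\]
Finally, $1-y$ is $1-L/t$ times a regular unit. So $\int_0^L\phi\,dt=\Res_{t=0}\phi\Li_1(y)$ for regular $\phi$. The proposition follows from \eqref{e:logder} and $D\Li_2(y)=\Li_1(y)$.
\end{proof}

\begin{corollary}\label{c:2}
With the undeformed $y$ of \S\ref{ss:main},
\[
F^Q=-\frac{x_1}{24}\int_YHc_{n-1}(Y)+\Lambda+\frac1{24}\Res_{u=0}\frac1u\Bigl(\frac{n+1}2\Li_1(y)-\sigma\Li_2(y)\Bigr).
\]
\end{corollary}

\begin{proof}
The function \eqref{e:anom} is independent of $i$. It has no pole at $u=0$, because $r>n+1$. So the sum of its residues is an integral over $|u|=1$, in which we may let $\lambda\to0$. In the limit $y'/y=(e-n-1)/u+x''$. Since $\Li_b(y)\,y'/y$ is a derivative, $x''$ may then be replaced by $(n+1-e)/u$. Now subtract Proposition~\ref{p:2} from Proposition~\ref{p:1}.
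\end{proof}

\subsection{The mirror transformation}\label{ss:mirror}
\emph{In this subsection $\nu=\delta u^{-n-1}$.} The big $I$-function of \cite{CK} is
\[
\mathbb I:=e^{x(H)/\hbar}\Phi(H,\hbar)=\sum_{d\ge0}q^de^{x(H+d\hbar)/\hbar}\frac{\prod_l\prod_{b=1}^{k_ld}(k_lH+b\hbar)}{\prod_j\prod_{b=1}^{a_jd}(a_jH+b\hbar)} .
\]
Let $\mathbf t(-\hbar)$ be the polynomial part of $\hbar\mathbb I-\hbar$. Write $\lla\cdots\rra_{\mathbf t}$ for genus zero correlators with any number of additional insertions $\mathbf t(\psi)$. For a class $\tau'$ and dual bases $\phi_a,\phi^a$ of $H^*(Y)$, put
\[
\mathbb S_{\tau'}(\beta):=\beta+\sum_a\phi^a\Bigl\langle\!\!\Bigl\langle\frac{\phi_a}{\hbar-\psi},\beta\Bigr\rangle\!\!\Bigr\rangle_{\tau'} .
\]
Recall that $\hbar\partial_\alpha\mathbb S_{\tau'}(\beta)=\mathbb S_{\tau'}(\alpha*\beta)$, where $*$ is the quantum product at $\tau'$, and that $\mathbb S_{\tau'}(1)=1+\tau'/\hbar+\cdots$. We use the following known result.

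\begin{theorem}[Wall-crossing]\label{t:wc}
\emph{(a)} $\mathbb I=\mathbb S_{\tau'}(\mathbf v(\hbar))$ for a class $\tau'\equiv0$ and a polynomial $\mathbf v(\hbar)\equiv1$ modulo $(q,x)$.

\emph{(b)} $F^Q=F_1(\mathbf t)$. Likewise, for any $\beta,\beta'\in H^*(Y)$, the series formed from $Q_{0,2|s}(Y,d)$ with $\beta,\beta'$ at the ordinary markings and $x$ at the light ones equals $\lla\beta,\beta'\rra_{\mathbf t}$.
\end{theorem}

For $x=0$ this is Zhou's theorem \cite{Zh}. Part (a) extends to all $x$ because the operator $\exp(x(H+\hbar D)/\hbar)$ preserves Givental's cone \cite{CG,CK}. The extension of (b) to light markings is due to Pinharry; see \cite[\S1.3 and \S2]{GZZ}. The hypotheses there are that the cone over $Y$ is a local complete intersection, and that its stable locus is smooth with free action.

We also use the relations of Dijkgraaf and Witten \cite{DW}, in the form
\begin{equation}\label{e:DW}
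\lla\beta,\beta'\rra_{\mathbf t}=\lla\beta,\beta'\rra_{\tau'},\qquad F_1(\mathbf t)=F_1(\tau')-\frac1{24}\str\log(\mathbf v(0)*).
\end{equation}
Here $\str$ is the supertrace on all of $H^*(Y)$. These relations follow from the comparison of descendants and ancestors \cite{KM,Gi2}, with ancestor argument $\psi(1-\mathbf v(-\psi))$. By dimension, only the integrals $\int_{\mbar_{1,s}}\psi_1\cdots\psi_s=(s-1)!/24$ survive.

\begin{lemma}\label{l:4}
One has $\tau'=\tau$. Let $\alpha:=\partial\tau/\partial x_1$, and take functions of $\alpha$ in the quantum ring. Then $\mathbf v(0)^{-1}=1-T(\alpha)$, and for every polynomial $\phi$,
\[
\str(\phi(\alpha)*)=\chi\,\phi(0)-\Res_{u=0}\frac{y'\phi}{1-y}.
\]
\end{lemma}

\begin{proof}
Put $\partial=\partial/\partial x_1$ and, for the moment, $\alpha=\partial\tau'$. The operator $\hbar\partial$ multiplies the $d$-th term of $\mathbb I$ by $H+d\hbar$. It acts on the argument of $\mathbb S_{\tau'}$ as $\alpha*+\hbar\partial$. By Lemma~\ref{l:1} and the definition of $\tau$,
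\[
p(\hbar\partial,\hbar)\,\mathbb I=e^{x(H)/\hbar}Z(H,\hbar)=1+\tau/\hbar+O(\hbar^{-2}),
\]
with the coefficients of $p$ to the left of $\partial$. The left side is $\mathbb S_{\tau'}$ of a polynomial in $\hbar$, and this polynomial must be $1$. So $\tau'=\tau$. Setting $\hbar=0$ in the polynomial gives $p(\alpha,0)*\mathbf v(0)=1$.

In the same way, the equation $(\hbar\partial)^{n+1}\mathbb I=\delta K(\hbar\partial,\hbar\partial+\hbar)\mathbb I$ shows that $\alpha$ is a root of
\[
u^{n+1}-\delta K(u,u)=u^{n+1}(1-y).
\]

Let $\beta$ be orthogonal to all ambient classes, and let $P=\pp(a_1,\dots,a_N)$. For $d>0$, the stack $Q_{0,2|s}(Y,d)$ is cut out of $Q_{0,2|s}(P,d)\times_{P\times P}(Y\times Y)$ by a section of the vector bundle $\bigoplus\pi_*\cL^{k_l}(-\Sigma)$. So its virtual class, with the light insertions, pushes forward to a class on $Y\times Y$ restricted from $P\times P$. Such a class pairs to zero with $\beta\otimes\beta'$. For $d=0$ only $s=1$ contributes. By Theorem~\ref{t:wc} and \eqref{e:DW},
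\[
\lla\beta,\beta'\rra_\tau=\int_Y\beta\,\beta'\,x(H).
\]
Applying $\partial$ gives $\alpha*\beta=H\cup\beta$.

Thus $\alpha*$ is nilpotent on the orthogonal complement of the ambient classes, which has Euler characteristic $\chi-n-1$. Being self-adjoint, it preserves the ambient classes. These have the basis $1,\alpha,\dots,\alpha^n$, so they form the algebra $\qq[u][[q,x]]/(u^{n+1}(1-y))$. The trace of $\phi(u)$ on it is $\Res_{u=0}\phi\,d\log(u^{n+1}(1-y))$. Adding the two parts proves the lemma.
\end{proof}

By Theorem~\ref{t:wc}, \eqref{e:DW} and Lemma~\ref{l:4},
\[
F_1(\tau)=F^Q-\frac\chi{24}\log(1-T(0))+\frac1{24}\Res_{u=0}\frac{y'\log(1-T)}{1-y}.
\]
Together with Corollary~\ref{c:2}, this proves Theorem~\ref{t:1}.

\subsection{Proof of Theorem~\ref{t:2}}
Set $x=0$. Now $e=n+1$, and $\delta E(u,u+\hbar)=\kappa\prod_\alpha(u+\alpha\hbar)$. The $n+1$ numbers $\alpha$ are symmetric under $\alpha\mapsto1-\alpha$. In the undeformed theory $y=\kappa q$ and $Z=\cH_0(u/\hbar)/I_0$, since the polynomial $p$ of Lemma~\ref{l:1} is determined by $Z=1+O(1/\hbar)$. So $1-T=1/I_0$ and $\tau=\tau_1H$. By Theorem~\ref{t:1} we must show that
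\[
\Gamma:=\Lambda-\frac\sigma{24}\Li_2(\kappa q)+\frac14\sum_{b=0}^{n+1}\Bigl(b-\frac{n+1}2\Bigr)^2\log I_b
\]
vanishes. Put $X:=(1-\kappa q)^{-1}$.

\textbf{I.} (\emph{Two identities}, cf.\ \cite{ZZ}.) The series $w^b\cH_b/I_b=w^b(1+O(w))$ is obtained from $\cH_0$ by an operator of order $b$ in $w+D$. This operator has coefficients in $\qq[[q]]$, the leading one being $1/(I_0\cdots I_b)$. The operator
\[
(w+D)^{n+1}-\kappa q\prod_\alpha(w+D+\alpha)
\]
sends $\cH_0$ to $w^{n+1}$. Expanding it in the previous operators shows that it equals the one of order $n+1$. Hence $I_0\cdots I_{n+1}=X$, and $I_b=1$ for $b>n+1$.

\textbf{II.} (\emph{The cycles}, cf.\ \cite{Gi1,KL}.) Return to the deformed theory, with any $r>n+1$. The series $\Lambda(\lambda)$ is holomorphic and homogeneous of degree zero, hence constant. Also $y\to\kappa q$ as $u\to\infty$. So Propositions~\ref{p:2} and~\ref{p:3} give
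\begin{equation}\label{e:cy}
\Lambda-\frac\sigma{24}\Li_2(\kappa q)=\Cyc+\sum_i\Ver_i-\frac{n+1}{48}\log X .
\end{equation}

Give a step from $i$ to $j$ the weight $\nu_je^{(\mu_i-\mu_j)/\omega}\cE_d(\lambda_i,\lambda_j)$. Define the matrix
\[
\mathsf M_{ij}(\hbar):=\mathrm{Id}_{ij}-\hbar\sum_{\text{paths from $i$ to $j$}}\frac{\text{product of the weights}}{(\hbar+\omega_1)(\omega_2-\omega_1)\cdots(\omega_s-\omega_{s-1})\,\omega_s}.
\]
Put $u_i:=\lambda_i+L_i$. The operator $D$ multiplies the weight of a step by $(u_i-u_j)/\omega$. Collecting the terms at each vertex of a closed path gives $D\,\Cyc=\frac12\sum_iu_i\mathsf M_{ii}'(0)$.

For $0\le b<r$ there is a unique polynomial $p_b(u,\hbar)$, found order by order in $q$, such that
\[
Z^b:=\sum_dp_b(u+d\hbar,\hbar)\Phi_d(u,\hbar)=u^b+O(1/\hbar).
\]
It is also polynomial in $\lambda$. Put $\mathsf R_{ib}(\hbar):=e^{-\mu_i/\hbar}Z^b(\lambda_i,\hbar)$. By Lemma~\ref{l:2} it is regular at $\hbar=0$, and $\mathsf R(0)$ is a Vandermonde matrix modulo $q$.

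Both $\mathsf M$ and $\mathsf R$ are bounded at infinity. In both, the $i$-th row has only simple poles, one at $\hbar=-\omega$ for each step from $i$ to some $j$. The residue is the weight of the step times the $j$-th row at $-\omega$. By induction on the order in $q$, such a matrix is determined by its value at $0$. Therefore
\begin{equation}\label{e:R}
D\,\Cyc=\frac12\sum_iu_i\bigl(\mathsf R'(0)\mathsf R(0)^{-1}\bigr)_{ii}.
\end{equation}

\textbf{III.} (\emph{Roots of unity.}) The right side of \eqref{e:R} and the $\Ver_i$ are regular for distinct nonzero $\lambda_i$. So we may specialize to $\Pi=u^r-1$. Then $y(u_i)=1$ gives $u_i=\lambda_iX^{1/r}$, and Lemma~\ref{l:2} gives $R_0^2=X^{1-n/r}$. Write $\equiv$ for equality modulo the $\cc$-span of $1,X,X^{1/r}$. Since $DX=X(X-1)$, we have $D\,\Ver_i\equiv0$.

We claim that $u_iR_1/R_0\equiv0$. With $\vartheta=\lambda_i+\hbar D$, the series $\Phi(\lambda_i,\hbar)$ is annihilated by
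\[
\vartheta^r-1-\frac{X-1}X(\vartheta+\hbar)^{r-n-1}\prod_\alpha(\vartheta+\alpha\hbar).
\]
Conjugation by $e^{\mu/\hbar}R_0$ replaces $\vartheta$ by $u_i+\hbar(D+\frac{r-n}{2r}(X-1))$. As $u_i^r=X$, the coefficient of $\hbar$ becomes $rD/u_i$. The coefficient of $\hbar^2$ sends $1$ to $u_i^{-2}$ times a polynomial in $X$ of degree at most two. So $u_iD(R_1/R_0)$ is such a polynomial, and it vanishes at $X=1$. Every polynomial of this kind has the form $u_iD((c+c'X)/u_i)$ with constants $c,c'$. The claim follows.

Next, $Z^0=\Phi/I_0$ and $Z^b=(u+\hbar D)Z^{b-1}/I_b$. For $\Pi=u^r$ this holds by the definition of $I_b$. For $\Pi=u^r-\lambda^r$, the right sides are homogeneous of degree $b<r$ and change by multiples of $\lambda^r$, hence by $O(1/\hbar)$. Thus $\mathsf R_{ib}=\lambda_i^bc_b(1+\rho_{ib}\hbar+\cdots)$, where
\[
c_b=\frac{R_0X^{b/r}}{I_0\cdots I_b},\qquad\rho_{i0}=\frac{R_1}{R_0},\qquad\rho_{i,b+1}=\rho_{ib}+\frac{D\log c_b}{u_i}.
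\]
The inverse of the matrix $(\lambda_i^b)$ is $(\lambda_i^{-b}/r)$. So the diagonal entry in \eqref{e:R} is $\frac1r\sum_b\rho_{ib}$, and
\[
D\,\Cyc\equiv\frac12\sum_{b=0}^{r-1}(r-1-b)\,D\log c_b\equiv-\frac12\sum_{b=0}^{n+1}\binom{r-b}2D\log I_b .
\]

\textbf{IV.} (\emph{Independence of $r$.}) Put $\Gamma':=\sum_b(b-\frac{n+1}2)\log I_b$. By \eqref{e:cy} and step I, the last congruence says
\[
D\Gamma+\tfrac14(n+2-2r)\,D\Gamma'\equiv0\qquad\text{for every }r>n+1 .
\]
Eliminate $D\Gamma'$ using two values of $r$, and then using two other values. Distinct powers of $X$ are linearly independent, so $D\Gamma$ lies in the span of $1$ and $X$. Since $\Gamma$ vanishes at $q=0$, it is a constant multiple of $\log X$.

It remains to compute the coefficient of $q$. Write $I_b=1+\iota_bq+\cdots$ and $z=w/(w+1)$. The recursion for $\cH_b$ gives
\[
\sum_b\iota_bz^b=\kappa\prod_\alpha\bigl(\alpha+(1-\alpha)z\bigr).
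\]
So $\iota_b/\kappa$ is a probability distribution with mean $(n+1)/2$ and variance $\sum\alpha(1-\alpha)$. The variance equals $\sigma/6$, because $\sum_{b=1}^{c-1}\frac bc(1-\frac bc)=\frac16(c-\frac1c)$ and $\sum k_l=\sum a_j$. As $\Lambda=O(q^2)$, the coefficient of $q$ in $\Gamma$ is $-\kappa\sigma/24+\kappa\sigma/24=0$. Hence $\Gamma=0$, and Theorem~\ref{t:2} is proved.

\end{document}
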